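\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\E{\mathsf{E}}
\def\A{\mathsf{A}}
\def\cc{\mathsf{c}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\w{\mathbf{w}}
\def\X{\mathbf{X}}
\def\Y{\mathbf{Y}}
\def\G{\mathbf{G}}
\def\ind{\mathrm{I}}
\def\dd{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{On the Exact Finite-Blocklength Asymptotics of Single-Antenna Rayleigh Block-Fading Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the maximum coding rate of the noncoherent single-antenna Rayleigh block-fading channel when a codeword spans $L$ coherence intervals of length $T$, each subject to a power constraint. A normal approximation with the exact capacity, dispersion, and third-order term is proved for every $T$, every signal-to-noise ratio (SNR), and every error probability. For $T\geq3$ we also find the fourth-order term, which determines the size of the best code up to a factor $1+o(1)$ as $L\to\infty$, uniformly over all SNRs bounded away from zero. Moreover, unitary space-time modulation is shown to achieve capacity at every SNR if $T\geq 3$. If $T=2$, it never does, and an on-off version of it is optimal.
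\end{abstract}

\section{Introduction}

\IEEEPARstart{W}{ireless} links with strict latency requirements carry short packets, and capacity alone does not describe how much data such packets can hold \cite{DKP}. A finer benchmark is the largest rate $R^*(n,\epsilon)$ of a code with blocklength $n$ and error probability at most $\epsilon$. For many channels with capacity $C$ and dispersion $V$, Hayashi \cite{Hayashi} and Polyanskiy, Poor, and Verd\'u \cite{PPV} established the \emph{normal approximation}
\begin{equation}\label{eq:NA}
R^*(n,\epsilon)\approx C-\sqrt{\frac Vn}\,Q^{-1}(\epsilon).
\end{equation}
For the Gaussian channel and for nonsingular discrete channels, the next term under the average error criterion is $(\log n)/(2n)$ \cite{Pthesis,TT13,TT15}. The term of order $1/n$ has been bounded from both sides by Moulin \cite{Moulin}; see also \cite{YKE}. His bounds on the logarithm of the code size are one nat apart for weakly symmetric channels.

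For fading channels, the dispersion is known in the coherent case \cite{CP} and in the quasistatic case \cite{Yang14}. For noncoherent Rayleigh block fading, nonasymptotic bounds were given in \cite{Yang12,Durisi16}. The obstacle to an expansion like \eqref{eq:NA} has been the capacity-achieving input. It can be taken isotropic \cite{MH}, and its norm is discrete under several types of power constraint \cite{GPV,CG}. The constant-norm isotropic input, called \emph{unitary space-time modulation} (USTM), is optimal in the limit of high signal-to-noise ratio (SNR) \cite{HM}.

Lancho, Koch, and Durisi \cite{LKD} used this last fact to prove a high-SNR normal approximation for codes that span $L$ coherence intervals of length $T$. Their theorem assumes $T\geq3$, $\epsilon<1/2$, and a sufficiently large SNR. It gives capacity and dispersion up to terms that vanish as the SNR grows, and its remainder is of order $(\log L)/L$. Qi and Koch \cite{QK} extended it, with error terms of the same kind, to multiple antennas and to $T=2$, and they list the exact dispersion as unknown. Lancho \emph{et al.} \cite{saddle} obtained saddlepoint expansions of nonasymptotic bounds at finite SNR, and from them a normal approximation, for codes that are \emph{required} to use full power in every interval. They consider it plausible that full power is optimal.

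In this paper, we remove the three assumptions of \cite{LKD} and show that the third-order term is $(\log L)/(2LT)$, under both the maximum and the average error criterion. We identify the capacity-achieving input for all $T\geq2$: full power achieves capacity at every SNR if $T\geq3$, and at no SNR if $T=2$. For $T\geq3$, we further determine the term of order $1/L$.

The last result needs a converse that accounts for the overlap between decoding regions. We perturb the channel output slightly, so that the likelihoods of all codewords receive nearly Gaussian increments, and then apply a one-sided asymptotic form of \v{S}id\'ak's inequality \cite{Sidak}. This shows that no code has asymptotically less overlap than a random one. The perturbation is inspired by the work of Ruzmaikina and Aizenman on competing particles \cite{RA}. Hoehner and Kur \cite{HK} used Gaussian correlation to study the analogous covering question for spherical caps. Mulgund's resolution of the weak simplex conjecture \cite{Mulgund} gives sharp one-sided inequalities for half-spaces at a common distance from the origin. We need unequal distances and give a direct proof.

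Sections~\ref{sec:notation}--\ref{sec:prelim} contain the notation, the system model, and preliminary formulas. The results are stated in Section~\ref{sec:main}, the main theorem is proved in Section~\ref{sec:proof}, and Section~\ref{sec:concl} concludes. The appendices contain the remaining proofs.

\section{Notation}\label{sec:notation}
Vectors are boldface, and $\x^L=[\x_1,\dots,\x_L]$. Logarithms are natural, $\imath=\sqrt{-1}$, $\ind\{\cdot\}$ is the indicator function, and $\gamma$ is Euler's constant. The standard Gaussian probability density function (pdf), distribution function, and tail are $\phi$, $\Phi$, and $Q$. For a random variable $X$, we put $\|X\|_k=\E[|X|^k]^{1/k}$.

We fix $\rho_0>0$ and consider SNRs $\rho\geq\rho_0$; if $T=1$, we take $\rho=\rho_0$. The symbols $\A$ and $\cc$ denote positive constants that depend only on $(T,\epsilon,\rho_0)$ and may change from line to line. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $L\to\infty$. They may also depend on other parameters that have been fixed.

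\section{System Model}\label{sec:model}
We use the model of \cite{LKD}, but allow every integer $T\geq1$. In the $\ell$-th coherence interval, the input $\X_\ell\in\mathbb C^T$ produces the output
\begin{equation}
\Y_\ell=H_\ell\X_\ell+\mathbf W_\ell,\qquad \ell=1,\dots,L.
\end{equation}
The coefficients $H_\ell$ and the entries of the $\mathbf W_\ell$ are independent and identically distributed (i.i.d.) $\mathcal{CN}(0,1)$ variables, independent of the input. Neither terminal observes them. A sequence $\x^L$ is \emph{admissible} if
\begin{equation}\label{eq:power}
\|\x_\ell\|^2\leq T\rho,\qquad \ell=1,\dots,L.
\end{equation}
An $(M,L,T,\epsilon,\rho)$ code consists of $M$ admissible codewords and a decoder that recovers each message with probability at least $1-\epsilon$. The \emph{maximum coding rate} $R^*(L,T,\epsilon,\rho)$ is the supremum of $(\log M)/(LT)$ over such codes.

\section{Preliminaries}\label{sec:prelim}
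We abbreviate
\[
P=T\rho,\qquad \lambda=\frac1{1+P},\qquad\theta=1-\lambda,\qquad m=T-1,\qquad z=Q^{-1}(\epsilon).
\]
The channel law in one coherence interval is
\begin{equation}\label{eq:law}
p(\y|\x)=\frac{1}{\pi^T(1+\|\x\|^2)}\exp\biggl(-\|\y\|^2+\frac{|\x^{\mathsf H}\y|^2}{1+\|\x\|^2}\biggr).
\end{equation}
Consider an isotropic input $\X$ with $\|\X\|^2\leq P$ and output pdf $q$. Let $j(\x;\y)=\log(p(\y|\x)/q(\y))$ and $j(\x^L;\y^L)=\sum_\ell j(\x_\ell;\y_\ell)$, and write $J=j(\X^L;\Y^L)$. Define
\begin{equation}\label{eq:moments}
\begin{aligned}
I&=\E[j(\X;\Y)],& U&=\Var(j(\X;\Y)),\\
U_{\rm r}&=\E[\Var(j(\X;\Y)\mid\Y)],\qquad& U_3&=\E[(j(\X;\Y)-I)^3].
\end{aligned}
\end{equation}
The quantity $U_{\rm r}$ is known as the reverse dispersion \cite{Pthesis}.

Given $\X=\x$, the law of $j(\x;\Y)$ depends only on $a=\|\x\|^2$. Let $D(a)$ and $V(a)$ be its mean and variance, and put
\[
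\Delta(a)=I-D(a),\qquad \Delta(\x^L)=\sum_{\ell=1}^L\Delta(a_\ell),\qquad a_\ell=\|\x_\ell\|^2 .
\]
By compactness and concavity, some isotropic input maximizes the mutual information. An input does so if, and only if, $\Delta\geq0$ on $[0,P]$ \cite{Kemperman}. In that case $\Delta(\|\X\|^2)=0$ almost surely, $U=\E[V(\|\X\|^2)]$, and the capacity is $I/T$.

For $T\geq2$ and $\kappa\geq0$, \emph{on-off USTM with parameter $\kappa$} is the input that is uniform on the sphere $\|\x\|^2=P$ with probability $p_1=1/(1+\kappa\lambda)$, and is zero otherwise. USTM is the case $\kappa=0$. Averaging \eqref{eq:law} gives
\begin{equation}\label{eq:q}
q(\y)=\frac{p_1\lambda}{\pi^T}\,e^{-\lambda\|\y\|^2-\Lambda(\theta\|\y\|^2)},\qquad
\Lambda(x)=x-\log(\kappa+F(x)),\qquad F(x)=\sum_{n\geq0}\frac{m!\,x^n}{(m+n)!}.
\end{equation}
Since $x(F-F')=m(F-1)$ and $F\geq1+x/T$, we have
\begin{equation}\label{eq:g}
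g(x)\triangleq x\Lambda'(x)=\frac{\kappa x+m(F(x)-1)}{\kappa+F(x)}\in[0,m+\kappa T].
\end{equation}
Let $Z_1\sim\text{Gamma}(1,1)$ and $Z_2\sim\text{Gamma}(m,1)$ be independent. As in \cite{LKD}, given $\|\X\|^2=a$ we may represent $\|\Y\|^2$ as $S_a=(1+a)Z_1+Z_2$, and $j(\X;\Y)$ as
\begin{equation}\label{eq:ja}
j(a)=\log\frac{1+P}{p_1(1+a)}-Z_1-Z_2+\lambda S_a+\Lambda(\theta S_a).
\end{equation}
This couples all values of $a$, and
\begin{equation}\label{eq:dj}
\frac{\partial j(a)}{\partial\log(1+a)}=-1+\lambda(1+a)Z_1+\frac{(1+a)Z_1}{S_a}\,g(\theta S_a).
\end{equation}

\section{Main Results}\label{sec:main}
\subsection{The Capacity-Achieving Input}

\begin{theorem}\label{th:input}
Let $\rho>0$.
\begin{enumerate}
\item If $T\geq3$, then USTM achieves capacity, and
\begin{equation}\label{eq:gap3}
\Delta(a)\geq\frac{\theta^2}{15}\log\frac{1+P}{1+a},\qquad 0\leq a\leq P.
\end{equation}
\item If $T=2$, then USTM does not achieve capacity. With $g$ as in \eqref{eq:g}, the equation
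\begin{equation}\label{eq:kappa}
\int_0^\infty g(\theta s)\bigl(F(\theta s)-1\bigr)e^{-s}\dd s=\log(1+P)-\theta
\end{equation}
has a unique solution $\kappa>0$, which is bounded over $\rho\geq\rho_0$. On-off USTM with this parameter achieves capacity, and
\begin{equation}\label{eq:gap2}
\Delta(a)\geq\frac{a(P-a)}{3(1+a)(1+P)},\qquad 0\leq a\leq P.
\end{equation}
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:input}.
\end{IEEEproof}

From now on, the quantities of Section~\ref{sec:prelim} refer to the input of Theorem~\ref{th:input} if $T\geq2$, and to any isotropic capacity-achieving input if $T=1$. For $T\geq3$, the moments \eqref{eq:moments} are thus computed from the explicit random variable
\begin{equation}\label{eq:jP}
j(P)=\Lambda(PZ_1+\theta Z_2)-\theta Z_2 ,
\end{equation}
and $U_{\rm r}=\theta^2\,\E[\Var(Z_2\mid S_P)]$.

\subsection{A Normal Approximation at Every SNR}

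\begin{theorem}\label{th:main}
Let $T\geq1$, $0<\epsilon<1$, and $\rho>0$. Then
\begin{equation}\label{eq:main}
R^*(L,T,\epsilon,\rho)=\frac IT-\sqrt{\frac{U}{LT^2}}\,Q^{-1}(\epsilon)+\frac{\log L}{2LT}+\frac{K(L,T,\epsilon,\rho)}{LT},
\end{equation}
where $K$ has the following properties.
\begin{enumerate}
\item It stays bounded as $L\to\infty$. If $T\geq2$, this holds uniformly in $\rho\geq\rho_0$, for every $\rho_0>0$.
\item If $T\geq3$, it converges as $L\to\infty$, uniformly in $\rho\geq\rho_0$ for every $\rho_0>0$, to
\begin{equation}\label{eq:Kstar}
K^*=\frac12\log(2\pi eU_{\rm r})+\frac{U_3+3U_{\rm r}}{6U}\Bigl(Q^{-1}(\epsilon)^2-1\Bigr)-\gamma .
\end{equation}
\end{enumerate}
Both statements remain true if the maximum error probability is replaced by the average error probability.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:proof}.
\end{IEEEproof}

The lower bound in Part~2) is attained by an i.i.d.\ USTM codebook from which a vanishing fraction of the codewords has been removed. Random coding is therefore optimal to within $o(1)$ nats per packet.

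\subsection{The High-SNR Limit}
Let $T\geq3$ and $\rho\to\infty$. Since $\Lambda(x)-m\log x\to-\log m!$ as $x\to\infty$, dominated convergence in \eqref{eq:jP} gives
\[
I-m\log P\to-\log m!-m(1+\gamma),\quad U\to\frac{\pi^2m^2}{6}+m,\quad U_{\rm r}\to m,\quad U_3\to-2\zeta(3)m^3-2m,
\]
where $\zeta(\cdot)$ is Riemann's zeta function. The first two limits and the uniformity in Theorem~\ref{th:main} recover the main theorem of \cite{LKD}. Furthermore,
\[
K^*\to\frac12\log(2\pi em)-\frac{2\zeta(3)m^2-1}{\pi^2m+6}(z^2-1)-\gamma .
\]

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}
After collecting two auxiliary results, we prove the lower bound for the maximum error probability and the upper bound for the average error probability.

To obtain uniformity, it suffices to consider an arbitrary sequence of pairs $(L,\rho)$ with $L\to\infty$ and $\rho\geq\rho_0$, and we may pass to subsequences. Throughout,
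\begin{equation}\label{eq:t}
t=LI-z\sqrt{LU}+b,\qquad M=\sqrt L\,e^t,
\end{equation}
where $b$ depends on $L$ and tends to a finite limit $b_\infty$. As $I$ is positive and nondecreasing in $\rho$, every value of $b_\infty$ is compatible with $M$ being an integer.

\subsection{Auxiliary Results}
Let $\Y$ and $\Y'$ be conditionally independent outputs for the same input $\X$. Given $(\X,\Y,\Y')$, let $\bar\X$ be drawn from the conditional law of $\X$ given $\Y$.

\begin{lemma}\label{lm:block}
For every $T\geq1$, the following hold.
\begin{enumerate}
\item Given $\|\X\|^2=a\in[0,P]$, we have $\|j(\X;\Y)-D(a)\|_4\leq\A$.
\item The function $\varphi_\Y(\omega)=\E[e^{\imath\omega j(\X;\Y)}\mid\Y]$ satisfies $\|\varphi_\Y(\omega)\|_2\leq1-\cc\min\{\omega^2,1\}$. Consequently, $\cc\leq U_{\rm r}\leq U\leq\A$.
\item There are $r\leq\A$ functions $\chi_i\colon\mathbb C^T\to[-1,1]$ with mean zero under $q$ such that every admissible $\x^L$ satisfies
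\[
\Bigl|\sum_\ell V(a_\ell)-LU\Bigr|\leq\A\Delta(\x^L)+\A\max_i\Bigl|\sum_\ell\E[\chi_i(\Y_\ell)\mid\x_\ell]\Bigr| .
\]
If $T\geq3$, then $r=0$ and the last term is absent.
\item There is a $[0,1]$-valued function $f$ with $\E[f(\X,\Y)]-\E[f(\bar\X,\Y')]\geq\cc$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:block}.
\end{IEEEproof}

For i.i.d.\ capacity-achieving inputs, define the random measure
\[
\nu(\mathcal A)=\sqrt L\,\Pr[J-t\in\mathcal A\mid\Y^L].
\]
By Esseen's concentration inequality \cite[Ch.~III]{Petrov}, a random variable with characteristic function $\varphi$ falls in a given unit interval with probability at most $\A\int_{-1}^1|\varphi|$. Hence, by Minkowski's inequality and Part~2) of Lemma~\ref{lm:block},
\begin{equation}\label{eq:conc}
\|\nu([u,u+1])\|_2\leq\A\sqrt L\int_{-1}^1\|\varphi_\Y(\omega)\|_2^L\dd\omega\leq\A,\qquad u\in\mathbb R.
\end{equation}

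For $T\geq3$ we need exact limits. We pass to a subsequence along which $U$, $U_{\rm r}$, and $U_3$ converge; in limiting expressions, these symbols denote the limits. Put $\bar\jmath(s)=\E[j(\X;\Y)\mid\|\Y\|^2=s]-I$ and
\[
\xi_L=\frac1{\sqrt L}\sum_\ell\bar\jmath(\|\Y_\ell\|^2),\qquad
\Xi(x)=\frac{1}{\sqrt{2\pi U_{\rm r}}}\exp\biggl(-\frac{(z\sqrt U+x)^2}{2U_{\rm r}}\biggr),\qquad
\varpi=\frac{\phi(z)}{\sqrt U}.
\]
Let $\xi\sim\mathcal N(0,U-U_{\rm r})$. When the $\Y_\ell$ are i.i.d.\ with pdf $q$, the central limit theorem shows that $\xi_L$ tends to $\xi$ in distribution.

\begin{lemma}\label{lm:limit}
Let $T\geq3$, let $\mathcal A$ be a bounded interval of length $|\mathcal A|$, and let $h$ be bounded and continuous. For admissible $\x^L$ with $\Delta(\x^L)=O(1)$,
\begin{align}
\sqrt L\bigl(\Pr[J>t\mid\x^L]-1+\epsilon\bigr)&\to-\varpi\Bigl(b_\infty-\frac{U_3}{6U}(z^2-1)\Bigr),\label{eq:edge}\\
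\sqrt L\,\E[\ind\{J-t\in\mathcal A\}h(\xi_L)\mid\x^L]&\to|\mathcal A|\,\E[\Xi(\xi)h(\xi)].\label{eq:local}
\end{align}
Moreover,
\begin{equation}\label{eq:condlocal}
\bigl\|\nu(\mathcal A)-|\mathcal A|\,\Xi(\xi_L)\bigr\|_2\to0 .
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:limit}.
\end{IEEEproof}

Both bounds will lead to the same quantity. For $B>0$, let
\[
\Theta_B=\E\biggl[\Xi(\xi)\int_{-B}^B\Bigl(e^{-\Xi(\xi)e^{-u}}-\ind\{u\geq0\}\Bigr)\dd u\biggr]-\varpi\Bigl(b_\infty-\frac{U_3}{6U}(z^2-1)\Bigr).
\]
The inner integral is at most $2+|\log\Xi(\xi)|$ in absolute value. As $B\to\infty$, it tends to $-\gamma-\log\Xi(\xi)$, which is minus the mean of a Gumbel law. If $N\sim\mathcal N(0,U_{\rm r})$ is independent of $\xi$, then $\Xi(\xi)$ is the conditional pdf of $\xi+N$ at $-z\sqrt U$. Given $\xi+N=-z\sqrt U$, the second moment of $N$ is $U_{\rm r}+(z^2-1)U_{\rm r}^2/U$. It follows that
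\[
\E[\Xi(\xi)]=\varpi,\qquad-\E[\Xi(\xi)\log\Xi(\xi)]=\varpi\Bigl(\frac12\log(2\pi eU_{\rm r})+\frac{U_{\rm r}}{2U}(z^2-1)\Bigr),
\]
and therefore
\begin{equation}\label{eq:Theta}
\lim_{B\to\infty}\Theta_B=\varpi\,(K^*-b_\infty).
\end{equation}

\subsection{Random-Coding Lower Bound}
Random coding is analyzed to third order for the average error probability in \cite{Pthesis,TT15,Moulin}. The usual passage to the maximum error probability would cost a factor $\sqrt L$ in the code size. We avoid this loss by showing that the error probability of each codeword concentrates.

Fix $B\geq0$, and draw $M$ codewords with i.i.d.\ capacity-achieving blocks. Let $\mathcal T$ be the set of pairs $(\x^L,\y^L)$ for which $L^{-1}\sum_\ell f(\x_\ell,\y_\ell)$ exceeds the midpoint of the two expectations in Part~4) of Lemma~\ref{lm:block}. By Hoeffding's inequality,
\begin{equation}\label{eq:hoeff}
\Pr[(\X^L,\Y^L)\notin\mathcal T]\leq e^{-\cc L},\qquad\Pr[(\bar\X^L,\Y'^L)\in\mathcal T]\leq e^{-\cc L}.
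\end{equation}
Call $\x^L$ a \emph{candidate} for $\y^L$ if $(\x^L,\y^L)\in\mathcal T$ and $j(\x^L;\y^L)\geq t-B$. The decoder selects the candidate with the largest $j$, and ties count as errors.

Let $\X^L$ be the first codeword, and let $\Sigma$ be the probability, given the codebook, that it is decoded correctly. For an independent codeword $\tilde\X^L$, a change of measure gives
\[
\Psi(s,\y^L)\triangleq\Pr[j(\tilde\X^L;\y^L)\geq s]=\E[e^{-J}\ind\{J\geq s\}\mid\Y^L=\y^L].
\]
We have $\E[\Sigma\mid\X^L]\geq\psi(\X^L)-\Pr[(\X^L,\Y^L)\notin\mathcal T\mid\X^L]$, where
\[
\psi(\x^L)=\E\bigl[\ind\{J\geq t-B\}(1-\Psi(J,\Y^L))^M\bigm|\x^L\bigr].
\]

To bound the variance, write $\Sigma^2$ as the probability of success for both $\Y^L$ and $\Y'^L$. Given $(\X^L,\Y^L,\Y'^L)$, let $\alpha$, $\alpha'$, and $\alpha''$ be the probabilities that $\tilde\X^L$ is a candidate scoring at least as high as $\X^L$ for the first output, for the second, and for both. The conditional covariance of the two success indicators is either zero or
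\[
(1-\alpha-\alpha'+\alpha'')^{M-1}-(1-\alpha-\alpha'+\alpha\alpha')^{M-1}\leq M\alpha''.
\]
Weighting by $e^{j(\tilde\X^L;\Y^L)}$ turns $\tilde\X^L$ into $\bar\X^L$. Thus \eqref{eq:hoeff} yields
\[
\E[\Var(\Sigma\mid\X^L)]\leq Me^{B-t}\Pr[(\bar\X^L,\Y'^L)\in\mathcal T]\leq\sqrt L\,e^{B-\cc L}.
\]
By the inequalities of Chebyshev and Markov, $\Sigma\geq\psi(\X^L)-1/L$ with probability $1-o(1)$. We keep the codewords whose success probability is at least $1-\epsilon$. For some codebook, this leaves a code with maximum error probability at most $\epsilon$ and size at least
\begin{equation}\label{eq:size}
M\bigl(\Pr[\psi(\X^L)\geq1-\epsilon+1/L]-o(1)\bigr).
\end{equation}

It remains to estimate $\psi$. By \eqref{eq:t},
\begin{equation}\label{eq:MPsi}
M\Psi(t+u,\Y^L)=\int_{[u,\infty)}e^{-v}\,\nu(\mathrm dv).
\end{equation}
Splitting into unit intervals, and using \eqref{eq:conc} and the Cauchy--Schwarz inequality, we obtain
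\begin{equation}\label{eq:tail}
\E[\ind\{J\geq t+u\}M\Psi(J,\Y^L)]\leq\A e^{-u}/\sqrt L .
\end{equation}

\subsubsection*{Part 1)}
Take $B=0$. Then
\[
\psi(\X^L)\geq\Pr[J\geq t\mid\X^L]-\E[\ind\{J\geq t\}M\Psi(J,\Y^L)\mid\X^L].
\]
By \eqref{eq:tail} and the inequalities of Markov and Chebyshev, with probability at least $1/2$ the last term is at most $\A/\sqrt L$ and $|\Var(J\mid\X^L)-LU|\leq\A\sqrt L$. Also, $\E[J\mid\X^L]=LI$. On this event, the Berry--Esseen theorem gives, for large $L$,
\[
\psi(\X^L)\geq Q\Bigl(-z+\frac{b+\A}{\sqrt{LU}}\Bigr)-\frac{\A}{\sqrt L}.
\]
This exceeds $1-\epsilon+1/L$ if $b_\infty$ is a sufficiently negative constant. Then \eqref{eq:size} is at least $M/3$, so $K$ is bounded below.

\subsubsection*{Part 2)}
For $T\geq3$, unitary symmetry shows that $\psi(\X^L)$ is a constant $\psi$. Hence
\[
\sqrt L\,(\psi-\Pr[J\geq t])=\E\int_{[-B,\infty)}\Bigl((1-\Psi(t+u,\Y^L))^M-\ind\{u\geq0\}\Bigr)\nu(\mathrm du).
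\]
By \eqref{eq:tail}, the range $u\geq B$ contributes at least $-\A e^{-B}$. For each fixed $u$, \eqref{eq:conc}, \eqref{eq:condlocal}, and \eqref{eq:MPsi} imply that
\[
(1-\Psi(t+u,\Y^L))^M-e^{-\Xi(\xi_L)e^{-u}}\to0\quad\text{in probability.}
\]
Both terms are monotone in $u$ and lie in $[0,1]$. We partition $[-B,B)$ into short intervals, bound the integrand by its endpoint values, apply \eqref{eq:condlocal} on each interval, and then refine the partition. Together with \eqref{eq:edge}, this gives
\[
\varliminf\sqrt L\,(\psi-1+\epsilon)\geq\Theta_B-\A e^{-B}.
\]
If $b_\infty<K^*$, the right-hand side is positive for large $B$ by \eqref{eq:Theta}. Then \eqref{eq:size} equals $M(1-o(1))$. We conclude that $\varliminf K\geq K^*$.

\subsection{Third-Order Upper Bound}
As in \cite{TT13,Moulin}, we use auxiliary output distributions that differ from $q$ by terms of order $L^{-1/2}$.

\begin{lemma}\label{lm:rough}
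For every $\beta>0$ there is a $b_0$, depending only on $(\beta,T,\epsilon,\rho_0)$, with the following property. For large $L$, there is a set of at most $2r+1$ pdfs on $\mathbb C^{LT}$ such that each admissible $\x^L$ satisfies, for some $q'$ in this set,
\begin{equation}\label{eq:rough}
\Pr\biggl[\log\frac{p(\Y^L|\x^L)}{q'(\Y^L)}>LI-z\sqrt{LU}-\frac{\Delta(\x^L)}2+b_0\biggm|\x^L\biggr]\leq1-\epsilon-\frac\beta{\sqrt L}.
\end{equation}
If $T\geq3$, then $q'(\y^L)=\prod_\ell q(\y_\ell)$.
\end{lemma}
\begin{IEEEproof}
Let $s\geq1$ be a constant, and let $L\geq4s^2$. Take $q'=\prod_\ell q(\y_\ell)(1\pm s\chi_i(\y_\ell)/\sqrt L)$, with the index and the sign that maximize $k=\pm L^{-1/2}\sum_\ell\E[\chi_i(\Y_\ell)\mid\x_\ell]$. If $r=0$, omit the perturbation and put $k=0$.

Let $d=\Delta(\x^L)+sk$, and let $\mu$ and $\sigma$ be the mean and standard deviation of the log-likelihood ratio. For $|x|\leq1/2$ we have $\log(1+x)\geq x-x^2$ and $|\log(1+x)|\leq2|x|$. With Part~3) of Lemma~\ref{lm:block}, this gives
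\[
\mu\leq LI-d+s^2,\qquad|\sigma-\sqrt{LU}|\leq2s+\A d/s\leq2s+d/(4z_1).
\]
Here $z_1=|z|+\sqrt{2/(1-\epsilon)}$, and $s$ is chosen so that the last step holds. The threshold in \eqref{eq:rough} is at least $\mu+d/2-z\sqrt{LU}+b_0-s^2$.

If $\sigma\geq\sqrt{LU}/2$, the threshold is at least $\mu-z\sigma+b_0-\A$. Since $\sigma\leq\A\sqrt L$, the Berry--Esseen theorem proves \eqref{eq:rough} for a large enough $b_0$. If $\sigma<\sqrt{LU}/2$, then $d/2\geq z_1\sqrt{LU}-\A$. For large $b_0$, the threshold then exceeds $\mu+\sigma\sqrt{2/(1-\epsilon)}$, and Chebyshev's inequality bounds the probability by $(1-\epsilon)/2$.
\end{IEEEproof}

Apply the lemma with $\beta=1$, and put $t_0=LI-z\sqrt{LU}+b_0$. A codeword with decoding set $\mathcal D$ is decoded correctly with probability at most $1-\epsilon-L^{-1/2}+e^{t_0}\int_{\mathcal D}q'$. The decoding sets are disjoint. Summing over the codewords thus shows that a code with average error probability at most $\epsilon$ has at most $(2r+1)\sqrt L\,e^{t_0}$ codewords. This completes the proof of Part~1).

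\subsection{Fourth-Order Upper Bound}
Let $T\geq3$. We write $\Pr_q$ and $\E_q$ when the $\Y_\ell$ are i.i.d.\ with pdf $q$. The first of the next two lemmas is used to prove the second.

\begin{lemma}\label{lm:gauss}
For every $\eta\in(0,1/4]$ there is a $t_\eta>0$ such that, for a standard real Gaussian vector $\G$ of any dimension, finitely many unit vectors $\mathbf v_i$, and thresholds $t_i\geq t_\eta$,
\[
\Pr[\langle\mathbf v_i,\G\rangle\leq t_i\text{ for all }i]\geq\exp\Bigl(-(1+\eta)\sum_iQ(t_i)\Bigr).
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:gauss}.
\end{IEEEproof}

\begin{lemma}\label{lm:cover}
Fix $d>0$, and let $t$ be as in \eqref{eq:t}. Consider $O(\sqrt L\,e^t)$ admissible codewords, each with $\Delta(\x^L)\leq d$. Let $N$ be the number of them with $j(\x^L;\Y^L)>t$. For every nonnegative function $\mu$ of $(\|\Y_1\|,\dots,\|\Y_L\|)$,
\[
{\Pr}_q[N=0]\geq\E_q[e^{-\mu}(1+\mu-N)]-o(1).
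\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:cover}.
\end{IEEEproof}

For $\mu=\E_q[N]$, the lemma says that $N$ is asymptotically at least as likely to vanish as a Poisson variable with the same mean.

Suppose that $\varlimsup K>K^*$. Removing the worst codewords does not increase the average error probability. Along a subsequence, we therefore have codes of size $M$ as in \eqref{eq:t}, with $b_\infty>K^*$ and average error probability at most $\epsilon$. Let $N_u$ count the codewords $\x_k^L$ with $j(\x_k^L;\Y^L)>t+u$. Maximum-likelihood decoding is optimal, so
\begin{equation}\label{eq:ML}
1-\epsilon\leq\frac1M\E_q\Bigl[\max_ke^{j(\x_k^L;\Y^L)}\Bigr]=\frac1{\sqrt L}\int_{-\infty}^\infty e^u\,{\Pr}_q[N_u\geq1]\dd u .
\end{equation}

Fix $B>0$ and a number $d$ to be chosen below. Call a codeword \emph{good} if $\Delta(\x^L)\leq d$ and \emph{bad} otherwise, and write $N_u=N_u^{\rm g}+N_u^{\rm b}$ accordingly. We bound the probability in \eqref{eq:ML} by $1$ for $u<-B$, and by $\E_q[N_u]$ for $u>B$. For $|u|\leq B$, we apply Lemma~\ref{lm:cover} to the good codewords, with $t+u$ in place of $t$ and with $\mu_u=\Xi(\xi_L)e^{-u}$:
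\[
{\Pr}_q[N_u\geq1]\leq\E_q[1-e^{-\mu_u}(1+\mu_u)]+\E_q[e^{-\mu_u}N_u^{\rm g}]+\E_q[N_u^{\rm b}]+o(1).
\]
The error term can be taken in $[0,1]$, so its integral over $[-B,B]$ is also $o(1)$. Furthermore,
\[
\int_{-\infty}^\infty e^u\bigl(1-e^{-\mu_u}(1+\mu_u)\bigr)\dd u=\Xi(\xi_L),\qquad\E_q[\Xi(\xi_L)]\to\varpi .
\]
Consequently,
\begin{equation}\label{eq:split}
1-\epsilon\leq\frac{e^{-B}+\varpi+o(1)}{\sqrt L}+\frac1M\sum_{k=1}^M\Sigma_k,
\end{equation}
where $\Sigma_k$ collects the terms that involve the $k$-th codeword.

A change of measure shows that $\Sigma_k\leq\Pr[J>t-B\mid\x_k^L]$ for a bad codeword, and that
\[
\Sigma_k=\E[h(J-t-Z,\xi_L)\mid\x_k^L],\qquad
h(u,x)=\begin{cases}0,&u<-B,\\ e^{-\Xi(x)e^{-u}},&|u|\leq B,\\ 1,&u>B,\end{cases}
\]
for a good one. Here $Z\sim\text{Gamma}(1,1)$ is independent of everything else.

The function $h(u,x)-\ind\{u>0\}$ vanishes for $|u|>B$. It is a uniform limit of step functions in $u$ whose coefficients are bounded and continuous in $x$. For fixed $Z$, we may thus apply \eqref{eq:edge} and \eqref{eq:local} with $b+Z$ in place of $b$. Along any sequence of good codewords, this gives
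\[
\sqrt L\bigl(\E[h(J-t-Z,\xi_L)\mid\x_k^L,Z]-1+\epsilon\bigr)\to\Theta_B-\varpi Z .
\]
The left-hand side is bounded above uniformly in $Z$, by \eqref{eq:edge} and because $h(J-t-Z,\xi_L)\leq\ind\{J\geq t-B\}$. By Fatou's lemma,
\begin{equation}\label{eq:good}
\Sigma_k\leq1-\epsilon+\frac{\Theta_B-\varpi+o(1)}{\sqrt L}
\end{equation}
uniformly over the good codewords.

Now apply Lemma~\ref{lm:rough} with $\beta=|\Theta_B|+\varpi$, and choose $d>2(b_0+B-b_\infty)$. Then \eqref{eq:good} holds for the bad codewords as well. Substituting into \eqref{eq:split} yields $\Theta_B+e^{-B}\geq0$ for every $B$. By \eqref{eq:Theta}, this contradicts $b_\infty>K^*$. Part~2) follows, and Theorem~\ref{th:main} is proved.

\section{Conclusion}\label{sec:concl}
We determined the first three terms in the expansion of the maximum coding rate of the noncoherent single-antenna Rayleigh block-fading channel, for all coherence intervals, SNRs, and error probabilities. For $T\geq3$, USTM achieves capacity exactly, and a random USTM code has asymptotically as many codewords as the best code.

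We have not determined the fourth-order term for $T\leq2$. For $T=1$, our input is not explicit and our remainder is not shown to be uniform in the SNR. Multiple antennas and a per-codeword power constraint are also left open.

\appendices

\section{Proof of Theorem~\ref{th:input}}\label{app:input}
Consider on-off USTM with an arbitrary $\kappa\geq0$. The pdf of $S_P$ is $\lambda F(\theta s)s^me^{-s}/m!$. It is the mixture of the $\text{Gamma}(T+n,1)$ pdfs with weights $\lambda\theta^n$, $n\geq0$. Hence
\[
\Pr[S_P>s]-\Pr[S_0>s]=\sum_{n\geq1}\theta^n\frac{s^{m+n}e^{-s}}{(m+n)!}=(F(\theta s)-1)\frac{s^me^{-s}}{m!}.
\]
By \eqref{eq:ja} and integration by parts,
\begin{equation}\label{eq:ends}
D(P)-D(0)=\theta+\log\lambda+\int_0^\infty g(\theta s)(F(\theta s)-1)\frac{s^{m-1}e^{-s}}{m!}\dd s .
\end{equation}

\subsubsection*{Part 1)}
Let $\kappa=0$, so that $I=D(P)$ and $g=m(1-1/F)$. The bound $F(x)\leq\sum_n(x/T)^n$ gives $1/F\geq1-x/T$. Thus
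\[
g\cdot(F-1)=m(F-2+1/F)\geq m(F-1-x/T).
\]
We integrate termwise in \eqref{eq:ends} and use $\theta+\log\lambda=-\sum_{n\geq2}\theta^n/n$. For $m\geq2$, this yields
\[
\Delta(0)\geq\sum_{n\geq2}\Bigl(\frac m{m+n}-\frac1n\Bigr)\theta^n\geq\sum_{n\geq3}\frac{\theta^n}{5n}\geq\frac{\theta^2}{15}\log(1+P).
\]
Since $g$ is nonnegative and increasing, \eqref{eq:dj} is increasing in $a$. So $\Delta$ is a concave function of $\log(1+a)$, and it vanishes at $a=P$. This proves \eqref{eq:gap3}. In particular, $\Delta\geq0$, and USTM achieves capacity.

\subsubsection*{Part 2)}
Now $F(x)=(e^x-1)/x$, and \eqref{eq:kappa} states that $D(P)=D(0)$. With $x=\theta Z_1$, we have $\E[F(x)]=-(\log\lambda)/\theta$, so \eqref{eq:ends} becomes
\begin{equation}\label{eq:ends2}
D(P)-D(0)=\alpha(\theta)+\E\biggl[\frac{(\kappa x-\kappa-1)(F(x)-1)}{\kappa+F(x)}\biggr],
\end{equation}
where
\[
\alpha(\theta)=\frac{\log(1+P)}P-\lambda=\frac\theta2-\sum_{n\geq2}\frac{\theta^n}{n(n+1)}
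\]
is positive for $0<\theta<1$.

The right-hand side of \eqref{eq:ends2} is continuous in $(\theta,\kappa)\in(0,1]\times[0,\infty)$. It is strictly increasing in $\kappa$, because $\partial g/\partial\kappa=xF'/(\kappa+F)^2>0$. At $\kappa=0$, the inequality $x/(e^x-1)\leq1-x/2+x^2/12$ bounds it by $\alpha(\theta)-\theta/2+\theta^2/6<0$. Thus $\Delta(0)<0$ for USTM, which is therefore not optimal. As $\kappa\to\infty$, it tends to $P-\log(1+P)>0$, or to $+\infty$ if $\theta=1$. So there is a unique root $\kappa>0$. It is continuous in $\theta\in(0,1]$, hence bounded over $\rho\geq\rho_0$.

Fix this $\kappa$, so that $D(0)=D(P)=I$. We have $\Lambda(x)=\log x-\log k(x)$ with $k(x)=1+(\kappa x-1)e^{-x}$, and $\E[\log S_a]=(1+1/a)\log(1+a)-\gamma$. By \eqref{eq:ja},
\begin{equation}\label{eq:D2}
D(a)=\text{const}+\lambda a+\int_0^1\frac{\mathrm du}{1+au}-\Upsilon(a),\qquad\Upsilon(a)=\E[\log k(\theta S_a)].
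\end{equation}
Since $D(0)=D(P)$, the chord of $\Upsilon$ over $[0,P]$ has slope $y=\alpha(\theta)/P>0$.

We show by a sign-change argument \cite{Karlin} that $\Upsilon$ lies above this chord. The function $k'/k$ decreases from $+\infty$ to $0$ on $(0,1+1/\kappa]$ and is negative afterwards. So $v(s)=\theta(k'/k)(\theta s)-y$ changes sign once, from positive to negative, at some $s_0$. Furthermore,
\[
\Upsilon'(a)-y=\E[Z_1v(S_a)]=\int_0^\infty v(s)f_a(s)\dd s,\qquad f_a(s)\propto e^{-s}\int_0^sue^{ua/(1+a)}\dd u .
\]
For $a'>a$, the ratio $f_{a'}/f_a$ is increasing, so $\int vf_{a'}\leq(f_{a'}/f_a)(s_0)\int vf_a$. Once $\Upsilon'-y$ is nonpositive, it therefore stays nonpositive. The difference between $\Upsilon$ and its chord thus first increases and then decreases. As it vanishes at both ends, it is nonnegative.

Comparing each term of \eqref{eq:D2} with its chord, we conclude that
\[
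\Delta(a)\geq\int_0^1\frac{a(P-a)u^2}{(1+au)(1+Pu)}\dd u\geq\frac{a(P-a)}{3(1+a)(1+P)}.
\]
This proves \eqref{eq:gap2} and the optimality of the input.

\section{Proof of Lemma~\ref{lm:block}}\label{app:block}
Note that $\|\varphi_\Y(\omega)\|_2^2=\E[\cos(\omega\Gamma)]$, where $\Gamma=j(\X;\Y)-j(\bar\X;\Y)$, and that $\E[\Gamma^2]=2U_{\rm r}$. The lower bound on $U_{\rm r}$ thus follows from the bound on $\varphi_\Y$ by letting $\omega\to0$.

\subsection{The Case $T\geq2$}
By Theorem~\ref{th:input}, $\kappa\leq\A$. Hence $g\leq\A$ and $p_1\geq\cc$.

\subsubsection*{Part 1)}
We have $Z_1\leq S_a/(1+a)\leq Z_1+Z_2$. Thus $\lambda S_a\leq Z_1+Z_2$ and, by \eqref{eq:g},
\[
|\Lambda(\theta S_a)-\Lambda(\theta(1+a))|\leq\A\bigl(|\log Z_1|+|\log(Z_1+Z_2)|\bigr).
\]
The claim follows from \eqref{eq:ja}.

\subsubsection*{Part 2)}
The event $\theta\|\Y\|^2\geq1$ has probability at least $p_1e^{-1/P}\geq\cc$. Given $\Y$, the input is nonzero with probability $F/(\kappa+F)\geq\cc$. In that case $j(\X;\Y)=\Lambda(\theta\|\Y\|^2)-\log p_1-\theta Z_2$, and $\theta Z_2$ has conditional pdf proportional to $u^{m-1}e^{-u}$ on $[0,\theta\|\Y\|^2]$. On the above event, this pdf is at least $\cc$ on $[1/2,1]$. So the law of $\Gamma$ dominates $\cc$ times Lebesgue measure on $[-1/4,1/4]$. It follows that $\E[1-\cos(\omega\Gamma)]\geq\cc\min\{\omega^2,1\}$.

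\subsubsection*{Part 3)}
By \eqref{eq:dj},
\begin{equation}\label{eq:lip}
\|j(a)-j(a')\|_4\leq\A\Bigl|\log\frac{1+a}{1+a'}\Bigr|.
\end{equation}
So $V$ is bounded and Lipschitz in $\log(1+a)$. For $T\geq3$, \eqref{eq:gap3} then gives $|V(a)-U|\leq\A\Delta(a)$.

For $T=2$, let $\chi_1(\y)=e^{-\|\y\|^2}-\E[e^{-\|\Y\|^2}]$. Its conditional mean given $\|\X\|^2=a$ is $v(a)=1/(4+2a)-\text{const}$. Both $V-U$ and $v$ have mean zero under the on-off input. Hence $V-U-\beta v$ vanishes at $0$ and at $P$ for $\beta=(V(0)-V(P))/(v(0)-v(P))$, and $|\beta|\leq\A$. By \eqref{eq:gap2},
\[
|V(a)-U-\beta v(a)|\leq\A\min\Bigl\{1,\log(1+a),\log\frac{1+P}{1+a}\Bigr\}\leq\A\Delta(a).
\]
Summing over the blocks proves the claim.

\subsubsection*{Part 4)}
Let $f(\x,\y)=\ind\{\x\neq\mathbf 0\}e^{-\|\y^\perp\|^2}$, where $\y^\perp$ is the component of $\y$ orthogonal to $\x$. Let $d$ be the squared norm of the component of $\X$ orthogonal to $\bar\X$. A Gaussian integral gives
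\[
\E[f(\X,\Y)]-\E[f(\bar\X,\Y')]=2^{-m}\,\E\Bigl[\ind\{\bar\X\neq\mathbf 0\}\frac d{2+d}\Bigr].
\]
By Jensen's inequality, $\X$ and $\bar\X$ are both nonzero with probability at least $p_1^2$. For independent isotropic vectors of squared norm $P$, we would have $\Pr[d\leq d_0]\leq(d_0/P)^m$. The conditional law of $\bar\X$ has density $e^{j(\cdot;\Y)}$ with respect to the input law. For every $s>0$, Chebyshev's inequality therefore gives
\[
\Pr[\X\neq\mathbf 0,\bar\X\neq\mathbf 0,d\leq d_0]\leq U/s^2+e^{I+s}(d_0/P)^m .
\]
The derivative of $x-\log F(x)$ is at most $\min\{1,m/x\}$, so $\Lambda(x)\leq1+m\log(1+x)$ and $e^I\leq\A P^m$. Choosing first $s$ and then $d_0$ as suitable constants makes the last display at most $p_1^2/2$. The claim follows.

\subsection{The Case $T=1$}
Here $\rho$ is fixed, $|Y|^2=(1+a)Z_1$, and $|\log q(y)|\leq\A(1+|y|^2)$. This gives Part~1), and it shows that $D$ and $V$ extend to real-analytic functions on $(-1,\infty)$. Since $q\leq1/\pi$, we have $D(a)\to\infty$ as $a\downarrow-1$. Hence $\Delta$ has finitely many zeros in $[0,P]$, and $|X|^2$ takes finitely many values $\alpha_1,\dots,\alpha_n$ (cf.\ \cite{GPV}). We have $n\geq2$ because $I>0$, and each value has positive posterior probability.

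For each pair of distinct values of $|X|^2$ and $|\bar X|^2$, $\Gamma$ is a nonconstant affine function of $|Y|^2$. So $\Gamma$ has an absolutely continuous component, which gives Part~2). Part~4) holds because the laws of $(X,Y)$ and $(\bar X,Y')$ differ:
\[
\Cov(|\bar X|^2,|Y'|^2)=\Var\bigl(\E[|X|^2\mid Y]\bigr)<\Var(|X|^2)=\Cov(|X|^2,|Y|^2).
\]

For Part~3), take $\chi_i(y)=e^{-i|y|^2}-\E[e^{-i|Y|^2}]$, $i=1,\dots,2n$. The conditional mean of $e^{-i|Y|^2}$ is $u_i(a)=1/(1+i(1+a))$. The span of $1,u_1,\dots,u_{2n}$ consists of the products of $\prod_iu_i$ with polynomials of degree at most $2n$. It contains $f_2(a)=\prod_k(a-\alpha_k)^2\prod_iu_i(a)$. By Hermite interpolation, it also contains an $f_1$ that agrees with $V$ to first order at every $\alpha_k$. Then $|V-f_1|\leq\A f_2$ on $[0,P]$. The functions $f_1-U$ and $f_2$ have mean zero under the input law, so they are linear combinations of the conditional means of the $\chi_i$. Summing over the blocks proves the claim.

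\section{Proof of Lemma~\ref{lm:limit}}\label{app:limit}
We use the Fourier method of \cite[Chs.~XV--XVI]{Feller}. The conditional pdf of $\theta Z_2$ in Appendix~\ref{app:block} has mean $g(\theta\|\Y\|^2)$, so $\bar\jmath(s)=\Lambda(\theta s)-g(\theta s)-I$. This function is Lipschitz in $\log s$, because $0\leq xg'=m(x-g)/F\leq mT$. By \eqref{eq:gap3} and \eqref{eq:lip},
\begin{equation}\label{eq:couple}
\|j(a)-j(P)\|_4+\|\bar\jmath(S_a)-\bar\jmath(S_P)\|_4\leq\A\Delta(a).
\end{equation}
Given $\x^L$, the mean of $J$ is thus $LI-\Delta(\x^L)$, its variance is $\sigma^2=LU+O(1)$, and its third central moment is $\mu_3=LU_3+O(1)$.

In a full-power block, conditioning on $\Y$ shows that $|\E[e^{\imath\omega j(P)+\imath s\bar\jmath(S_P)/\sqrt L}]|\leq\|\varphi_\Y(\omega)\|_2$. With \eqref{eq:couple} and Lemma~\ref{lm:block}, this gives
\begin{equation}\label{eq:cf}
\bigl|\E[e^{\imath\omega J+\imath s\xi_L}\mid\x^L]\bigr|\leq\exp\bigl(-\cc L\min\{\omega^2,1\}+\A(|\omega|+|s|)\Delta(\x^L)\bigr).
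\end{equation}

For $|\omega|\leq L^{-1/3}$, the bounded fourth moments imply that the characteristic function of the centered $J$ differs from $e^{-\sigma^2\omega^2/2}(1-\imath\mu_3\omega^3/6)$ by $O((L\omega^4+L^2\omega^6)e^{-\cc L\omega^2})$. For $L^{-1/3}\leq|\omega|\leq\Omega$ with $\Omega$ fixed, both functions decay faster than every power of $L$, by \eqref{eq:cf}. Esseen's smoothing inequality with cutoff $\Omega$ adds an error of at most $\A/(\Omega\sqrt L)$. As $\Omega$ is arbitrary, we obtain, uniformly in $x$,
\begin{equation}\label{eq:edgeworth}
\Pr[J>LI-\Delta(\x^L)+\sigma x\mid\x^L]=Q(x)+\frac{\mu_3}{6\sigma^3}(x^2-1)\phi(x)+o(L^{-1/2}).
\end{equation}
The threshold $t$ corresponds to $x=-z+(b+\Delta(\x^L))/\sqrt{LU}+O(1/L)$. Hence
\begin{equation}\label{eq:edge2}
\sqrt L\bigl(\Pr[J>t\mid\x^L]-1+\epsilon\bigr)+\varpi\Delta(\x^L)\to-\varpi\Bigl(b_\infty-\frac{U_3}{6U}(z^2-1)\Bigr).
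\end{equation}
This is the precise form of \eqref{eq:edge}: when $\Delta(\x^L)\neq0$, the nonnegative term $\varpi\Delta(\x^L)$ is to be added to its left-hand side, and likewise to the left-hand side of the limit preceding \eqref{eq:good}. The lower bound uses only $\Delta(\x^L)=0$. In the upper bound, dropping this term preserves the inequality \eqref{eq:good}.

Next, let $f$ be continuous and integrable, with a compactly supported Fourier transform $\hat f$. Then
\begin{equation}\label{eq:inv}
\sqrt L\,f(J-t)=\frac1{2\pi}\int\hat f\Bigl(\frac v{\sqrt L}\Bigr)e^{\imath v(J-t)/\sqrt L}\dd v .
\end{equation}
For every $\eta>0$, there are two such functions with $f_-\leq\ind\{\cdot\in\mathcal A\}\leq f_+$ and $\int(f_+-f_-)\leq\eta$ \cite{Vaaler}.

Let $N\sim\mathcal N(0,U_{\rm r})$ be independent of $\xi$. By the central limit theorem and \eqref{eq:couple}, given $\x^L$ the pair $((J-t)/\sqrt L,\xi_L)$ tends in distribution to $(z\sqrt U+\xi+N,\xi)$. Dominated convergence in \eqref{eq:inv}, justified by \eqref{eq:cf}, gives
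\[
\sqrt L\,\E[f(J-t)e^{\imath s\xi_L}\mid\x^L]\to\E[\Xi(\xi)e^{\imath s\xi}]\int f .
\]
Using $f_\pm$, we may replace $f$ by the indicator of $\mathcal A$. L\'evy's continuity theorem then yields \eqref{eq:local}.

Finally, let the inputs be i.i.d.\ USTM. Given $\Y^L$, the summands of $J$ are independent, and $\E[J\mid\Y^L]=LI+\sqrt L\,\xi_L$. The average of their conditional variances tends to $U_{\rm r}$ in probability, and the average of their conditional third absolute central moments is bounded in probability. By Lyapunov's theorem, for each $v$,
\[
\E[e^{\imath v(J-t)/\sqrt L}\mid\Y^L]-e^{\imath v(z\sqrt U+\xi_L)-U_{\rm r}v^2/2}\to0
\]
in probability, and hence in mean square. The first term has $\|\cdot\|_2$-norm at most $e^{-\cc\min\{v^2,L\}}$. By \eqref{eq:inv}, Minkowski's inequality, and dominated convergence, $\|\int f\dd\nu-\Xi(\xi_L)\int f\|_2\to0$. Using $f_\pm$ again, we obtain \eqref{eq:condlocal}.

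\section{Proof of Lemma~\ref{lm:gauss}}\label{app:gauss}
We may assume that the $\mathbf v_i$ are distinct. Let $\mathcal K$ be the polyhedron in the lemma, and put
\[
h_i=\frac{\partial}{\partial t_i}\log\Pr[\G\in\mathcal K],\qquad\mathbf b=\E[\G\mid\G\in\mathcal K].
\]
Thus $h_i$ is the Gaussian surface measure of the $i$-th facet divided by $\Pr[\G\in\mathcal K]$. The divergence theorem gives $\mathbf b=-\sum_ih_i\mathbf v_i$, so
\begin{equation}\label{eq:bary}
\sum_ih_i\langle\mathbf v_i,\mathbf b\rangle=-\|\mathbf b\|^2\leq0 .
\end{equation}
We claim that, if $t_\eta$ is large enough,
\begin{equation}\label{eq:facet}
h_i\langle\mathbf v_i,\mathbf b\rangle\geq\frac{h_i-(1+\eta)\phi(t_i)}{t_i}.
\end{equation}

We drop the index and assume that $h>0$, the case $h=0$ being trivial. Marginals of log-concave functions are log-concave \cite{Prekopa}. The pdf of $\langle\mathbf v,\G\rangle$ given $\G\in\mathcal K$ is therefore $\phi$ times a log-concave function on $(-\infty,t]$, and it equals $h$ at $t$.

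Let $y$ solve $\phi(y)/\Phi(y)=h$. The $\mathcal N(t-y,1)$ law conditioned on $(-\infty,t]$ also has pdf $h$ at $t$. The logarithm of the ratio of the two pdfs is concave and vanishes at $t$. So the set where the first pdf is the larger one is an interval ending at $t$, and the first law has the larger mean:
\[
\langle\mathbf v,\mathbf b\rangle\geq\mu(h)\triangleq t-y-h .
\]
The function $\mu$ is increasing, since $t-y$ increases with $h$ and the mean of a truncated Gaussian increases with its location parameter.

Put $\alpha=h/\phi(t)$. Then $t(t-y)\geq(t^2-y^2)/2=\log(\alpha\Phi(y))$. For $\alpha\leq3$, we have $\Phi(y)\to1$ and $th\to0$ uniformly as $t\to\infty$. Hence, for $t\geq t_\eta$ and $\alpha\leq3$,
\[
t\mu\geq\log\alpha-\eta/3,\qquad\alpha t\mu\geq\alpha\log\alpha-\eta\geq\alpha-1-\eta .
\]
For $\alpha>3$, monotonicity gives $t\mu\geq\log3-\eta/3\geq1$, and again $\alpha t\mu\geq\alpha-1-\eta$. Multiplying by $\phi(t)/t$ proves \eqref{eq:facet}.

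By \eqref{eq:bary} and \eqref{eq:facet}, $\sum_ih_i/t_i\leq(1+\eta)\sum_i\phi(t_i)/t_i$. Applied to the polyhedra $\mathcal K_s$ with thresholds $t_i(s)=\sqrt{t_i^2+2s}$, this reads
\[
\frac{\mathrm d}{\mathrm ds}\log\Pr[\G\in\mathcal K_s]\leq-(1+\eta)\frac{\mathrm d}{\mathrm ds}\sum_iQ(t_i(s)).
\]
Integrating over $s\in[0,\infty)$ proves the lemma.

\section{Proof of Lemma~\ref{lm:cover}}\label{app:cover}
\subsection{The Perturbation}
Multiply the $\ell$-th block of all codewords by a common Haar-distributed unitary matrix, independently over $\ell$. This changes neither side of the claimed inequality. The blocks of each single codeword are now independent and isotropic.

Fix $\eta\in(0,1/4]$ and $\tau\geq\max\{2,8t_\eta\}$ such that $e^{-\tau^2/8}+Q(\tau/8)\leq\eta$. Put
\[
\delta^2=\frac{\tau^2T(T+1)}{2mLP\theta}.
\]
Let the $\Y_\ell$ be i.i.d.\ with pdf $q$, let $\G$ be standard Gaussian in $\mathbb R^L$, and let the code, $\Y^L$, and $\G$ be independent. In this appendix, $\Y'_\ell$ is obtained by multiplying the first entry of $\Y_\ell$ by $e^{\imath\delta G_\ell}$. Then $\Y'^L$ has the same law and the same block norms as $\Y^L$, and it is also independent of the code and of $\G$.

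Consider one codeword $\X^L$. Put $J=j(\X^L;\Y^L)$, $J'=j(\X^L;\Y'^L)$, and
\[
\zeta_\ell=\frac2{1+a_\ell}\,X_{\ell,1}^*Y_{\ell,1}\Bigl(\sum_{i\geq2}X_{\ell,i}^*Y_{\ell,i}\Bigr)^*,\qquad\zeta'_\ell=e^{\imath\delta G_\ell}\zeta_\ell .
\]
By \eqref{eq:law}, $J'-J=\sum_\ell\re(\zeta'_\ell-\zeta_\ell)$. Let $\w$ and $\w'$ have the entries $-\delta\im\zeta_\ell$ and $-\delta\im\zeta'_\ell$. Let $\mathcal B$ be the event that one of the four quantities
\begin{equation}\label{eq:four}
J'-J-\langle\w,\G\rangle+\frac{\tau^2}2,\qquad J'-J-\langle\w',\G\rangle-\frac{\tau^2}2,\qquad\|\w\|^2-\tau^2,\qquad\|\w'\|^2-\tau^2
\end{equation}
exceeds $\eta$ in absolute value. We claim that
\begin{equation}\label{eq:B}
\E[e^J\ind\{\mathcal B\}]=\E[e^{J'}\ind\{\mathcal B\}]=O(1/L).
\end{equation}
The equality follows from the symmetry $(\Y^L,\Y'^L,\G)\mapsto(\Y'^L,\Y^L,-\G)$, which preserves $\mathcal B$.

Under the probability measure with density $e^J$, $\Y^L$ is the channel output for $\X^L$, and $\G$ is independent of both. Drop the block index, and put $a'=|X_1|^2$ and $a''=a-a'$. With independent $\mathcal{CN}(0,1)$ variables $H,W',W''$,
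\[
\zeta=\frac2{1+a}\bigl(a'H+\sqrt{a'}\,W'\bigr)\bigl(a''H+\sqrt{a''}\,W''\bigr)^* .
\]
It follows that $\|\zeta\|_4\leq\A P$, $\|\im\zeta\|_4\leq\A\sqrt P$, and
\[
\E[\re\zeta]=\E[(\im\zeta)^2]=\frac{2\E[a'a'']}{1+a}=\frac{2m}{T(T+1)}\,\frac{a^2}{1+a}.
\]
By \eqref{eq:gap3}, $\sum_\ell(P-a_\ell)=O(P)$. Hence $\delta^2\sum_\ell\E[\re\zeta_\ell]=\E[\|\w\|^2]=\tau^2+o(1)$. Taylor's formula gives
\[
\re(\zeta'-\zeta)=wG-\tfrac12\delta^2G^2\re\zeta+O(L^{-3/2}),\qquad w'=w-\delta^2G\re\zeta+O(L^{-3/2}),
\]
with errors measured in $\|\cdot\|_4$. Thus each quantity in \eqref{eq:four} has mean $o(1)$. Up to a constant, each is a sum of $L$ independent terms of $\|\cdot\|_2$-norm $O(1/L)$. Chebyshev's inequality proves \eqref{eq:B}.

\subsection{Reduction to Half-Spaces}
We return to the original measure. A change of measure, together with the Berry--Esseen theorem for the first bound and \eqref{eq:local} for the second, gives for large $L$ and all $s$
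\begin{equation}\label{eq:qtail}
\Pr[J'>s]\leq\frac{\A e^{-s}}{\sqrt L},\qquad\Pr[t-2\eta<J'\leq t]\leq\frac{\A\eta e^{-t}}{\sqrt L}.
\end{equation}
We compare the event $\mathcal E=\{J'>t\}$ with
\[
\hat{\mathcal E}=\bigl\{t-\tau^2\leq J\leq t,\ \ \|\w\|\leq2\tau,\ \ J+\langle\w,\G\rangle-\tau^2/2>t-\eta\bigr\}.
\]

On $\hat{\mathcal E}\setminus\mathcal E$, we have $J\geq t-\tau^2$, and either $\mathcal B$ occurs or $t-2\eta<J'\leq t$.

On $\mathcal E\setminus(\hat{\mathcal E}\cup\mathcal B)$, the last two conditions in $\hat{\mathcal E}$ hold, so $J\notin[t-\tau^2,t]$. The second quantity in \eqref{eq:four} then forces $J'>t+\tau^2/8$ or $|\langle\w',\G\rangle|>\tau^2/4$, while $\|\w'\|\leq2\tau$. Given $(\X^L,\Y'^L)$, the latter alternative has probability at most $2Q(\tau/8)$.

By \eqref{eq:B}, \eqref{eq:qtail}, and the choice of $\tau$, the symmetric difference of $\mathcal E$ and $\hat{\mathcal E}$ therefore has probability at most $(\A\eta+o(1))e^{-t}/\sqrt L$, uniformly over the codewords. Let $N'$ and $\hat N$ count the codewords for which $\mathcal E$ and $\hat{\mathcal E}$ occur. Summing over the codewords gives
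\begin{equation}\label{eq:NN}
\E[|N'-\hat N|]\leq\beta\eta+o(1),\qquad\E[N']\leq\beta,
\end{equation}
where $\beta$ does not depend on $\eta$, $\tau$, or $L$.

Now condition on the code and on $\Y^L$, and denote this information by $\mathcal F$. Each event $\hat{\mathcal E}$ is then either empty or a half-space for $\G$, at distance at least $(\tau^2/2-\eta)/(2\tau)\geq\tau/8\geq t_\eta$ from the origin. By Lemma~\ref{lm:gauss} and the tangent bound $e^{-x}\geq e^{-\mu}(1+\mu-x)$,
\[
\Pr[\hat N=0\mid\mathcal F]\geq e^{-(1+\eta)\E[\hat N\mid\mathcal F]}\geq e^{-\mu}\bigl(1+\mu-(1+\eta)\E[\hat N\mid\mathcal F]\bigr).
\]
Taking expectations and using \eqref{eq:NN}, we obtain
\[
\Pr[N'=0]\geq\E[e^{-\mu}(1+\mu-N')]-4\beta\eta-o(1).
\]
The function $\mu$ takes the same value at $\Y^L$ and at $\Y'^L$, so $(N',\mu)$ has the law of $(N,\mu)$. Since $\eta$ is arbitrary, the lemma follows.

\begin{thebibliography}{99}
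\bibitem{DKP} G.~Durisi, T.~Koch, and P.~Popovski, ``Toward massive, ultrareliable, and low-latency wireless communication with short packets,'' \emph{Proc. IEEE}, vol.~104, no.~9, 2016.
\bibitem{Hayashi} M.~Hayashi, ``Information spectrum approach to second-order coding rate in channel coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~11, 2009.
\bibitem{PPV} Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~5, 2010.
\bibitem{Pthesis} Y.~Polyanskiy, ``Channel coding: Non-asymptotic fundamental limits,'' Ph.D. dissertation, Princeton University, 2010.
\bibitem{TT13} M.~Tomamichel and V.~Y.~F. Tan, ``A tight upper bound for the third-order asymptotics for most discrete memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~11, 2013.
\bibitem{TT15} V.~Y.~F. Tan and M.~Tomamichel, ``The third-order term in the normal approximation for the AWGN channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~5, 2015.
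\bibitem{Moulin} P.~Moulin, ``The log-volume of optimal codes for memoryless channels, asymptotically within a few nats,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~4, 2017.
\bibitem{YKE} R.~C. Yavas, V.~Kostina, and M.~Effros, ``Third-order analysis of channel coding in the small-to-moderate deviations regime,'' arXiv:2203.01418.
\bibitem{CP} A.~Collins and Y.~Polyanskiy, ``Coherent multiple-antenna block-fading channels at finite blocklength,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~1, 2019.
\bibitem{Yang14} W.~Yang, G.~Durisi, T.~Koch, and Y.~Polyanskiy, ``Quasi-static multiple-antenna fading channels at finite blocklength,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~7, 2014.
\bibitem{Yang12} W.~Yang, G.~Durisi, T.~Koch, and Y.~Polyanskiy, ``Diversity versus channel knowledge at finite block-length,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2012.
\bibitem{Durisi16} G.~Durisi, T.~Koch, J.~\"Ostman, Y.~Polyanskiy, and W.~Yang, ``Short-packet communications over multiple-antenna Rayleigh-fading channels,'' \emph{IEEE Trans. Commun.}, vol.~64, no.~2, 2016.
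\bibitem{MH} T.~L. Marzetta and B.~M. Hochwald, ``Capacity of a mobile multiple-antenna communication link in Rayleigh flat fading,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, no.~1, 1999.
\bibitem{GPV} M.~C. Gursoy, H.~V. Poor, and S.~Verd\'u, ``The noncoherent Rician fading channel---Part I: Structure of the capacity-achieving input,'' arXiv:cs/0501066.
\bibitem{CG} M.~Chowdhury and A.~Goldsmith, ``Capacity of block Rayleigh fading channels without CSI,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2016.
\bibitem{HM} B.~M. Hochwald and T.~L. Marzetta, ``Unitary space-time modulation for multiple-antenna communications in Rayleigh flat fading,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, no.~2, 2000.
\bibitem{LKD} A.~Lancho, T.~Koch, and G.~Durisi, ``On single-antenna Rayleigh block-fading channels at finite blocklength,'' arXiv:1706.07778.
\bibitem{QK} C.~Qi and T.~Koch, ``On noncoherent multiple-antenna Rayleigh block-fading channels at finite blocklength,'' arXiv:2503.01504.
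\bibitem{saddle} A.~Lancho, J.~\"Ostman, G.~Durisi, T.~Koch, and G.~Vazquez-Vilar, ``Saddlepoint approximations for short-packet wireless communications,'' arXiv:1904.10442.
\bibitem{Sidak} Z.~\v{S}id\'ak, ``Rectangular confidence regions for the means of multivariate normal distributions,'' \emph{J. Amer. Statist. Assoc.}, vol.~62, 1967.
\bibitem{RA} A.~Ruzmaikina and M.~Aizenman, ``Characterization of invariant measures at the leading edge for competing particle systems,'' \emph{Ann. Probab.}, vol.~33, no.~1, 2005.
\bibitem{HK} S.~Hoehner and G.~Kur, ``On the optimality of random partial sphere coverings in high dimensions,'' arXiv:2501.10607.
\bibitem{Mulgund} A.~Mulgund, ``Stochastic domination of Gaussian maxima: A resolution of the weak simplex conjecture,'' arXiv:2607.14087; ``Stochastic domination of Gaussian maxima by the regular simplex,'' arXiv:2609.28452.
\bibitem{Kemperman} J.~H.~B. Kemperman, ``On the Shannon capacity of an arbitrary channel,'' \emph{Indag. Math.}, vol.~77, no.~2, 1974.
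\bibitem{Petrov} V.~V. Petrov, \emph{Sums of Independent Random Variables}. Springer, 1975.
\bibitem{Karlin} S.~Karlin, \emph{Total Positivity}. Stanford University Press, 1968.
\bibitem{Feller} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, vol.~II, 2nd~ed. Wiley, 1971.
\bibitem{Vaaler} J.~D. Vaaler, ``Some extremal functions in Fourier analysis,'' \emph{Bull. Amer. Math. Soc.}, vol.~12, no.~2, 1985.
\bibitem{Prekopa} A.~Pr\'ekopa, ``On logarithmic concave measures and functions,'' \emph{Acta Sci. Math. (Szeged)}, vol.~34, 1973.
\end{thebibliography}

\end{document}
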